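\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theointro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\sS}{\mathrm{sSet}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pp}{\mathbin{\square}}

\title{A short construction of the model category\\ of filtered simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{Singular spaces and their links}

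The cone on a closed manifold $M$ is contractible, so its homotopy type
says nothing about $M$. Now declare the apex to be a stratum of its own.
The paths that leave the apex at once and never return form a space
homotopy equivalent to $M$, and homotopies that respect the strata
preserve the homotopy type of this space. It is the homotopy link of
Quinn \cite{Quinn}. When the strata are indexed by a poset $P$, there is a
similar space for each chain in $P$, in which paths are replaced by
simplices.

The combinatorial setting for these invariants is the category $\sS_P$ of
simplicial sets over the nerve of $P$, called filtered simplicial sets. A
chain $\varphi$ defines a filtered simplex $\Delta^\varphi$, and the
corresponding homotopy link of an object $X$ is the mapping space
$\Map(\Delta^\varphi,X)$.

\subsection*{Towards a model category}

In his thesis \cite{Thesis}, Douteau constructs a model structure on
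$\sS_P$ whose fibrations are given by horn filling; see also
\cite{Douteau}. He starts from Cisinski's existence theorem
\cite{Cisinski}, which does not identify the fibrations. To identify them
he introduces a filtered subdivision $\sd_P$ with right adjoint $\Ex_P$.
He proves that $\sd_P$ preserves anodyne extensions by sorting simplices
into eight families, and that $\Ex_P^\infty X$ is fibrant by means of a
third iterated subdivision. Two appendices, one of which builds an
auxiliary model category, complete the argument.

Henriques \cite{Henriques} found the same structure independently, in an
unpublished note that we know only through the accounts in
\cite{Douteau,DW,Waas}. He uses the homotopy links to define the weak
equivalences, and we do the same. Douteau and Waas \cite{DW} proved that
the two definitions agree, using the results of the thesis and a series of
approximation theorems. Later, with the model structure in hand, Waas
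\cite[\S2.2]{Waas} gave a model for the homotopy links that preserves
colimits.

\subsection*{Main results}

We give a direct proof of the following result, which is the first theorem
of the introduction of \cite{Thesis} and the subject of its Chapters 3
and 4 and of both appendices. The terms are defined in Sections
\ref{SecCategory} and \ref{SecGroups}.

\begin{theointro}[Douteau]\label{Main}
For every poset $P$, the category $\sS_P$ has a simplicial, proper and
cofibrantly generated model structure with the following properties.
\begin{itemize}
\item Its cofibrations are the monomorphisms.
\item A map is a fibration if and only if it has the right lifting
property against every admissible horn inclusion.
\item A map between fibrant objects is a weak equivalence if and only if
it induces isomorphisms on all filtered homotopy groups.
\end{itemize}
\end{theointro}

The same proof gives the following refinement, which is contained in
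\cite[Theorem 1.3]{DW}.

\begin{theointro}[Douteau--Waas]\label{Second}
In this model structure, a map $f$ between arbitrary objects is a weak
equivalence if and only if $\Map(\Delta^\varphi,f)$ is a weak equivalence
of simplicial sets for every strictly increasing chain $\varphi$.
\end{theointro}

The obstacle to a direct proof is that $\Map(\Delta^\varphi,-)$ does not
preserve pushouts, so that it is unclear what happens to it when a horn is
filled. We get around this by writing Waas's link as
\[
\Lk_\varphi(X)_m=\Hom(\Delta^{\varphi[m]},X),
\]
where $\varphi[m]$ repeats each entry of $\varphi$ exactly $m+1$ times. In
this form, a single bisimplicial set shows that $\Lk_\varphi(X)$ and
$\Map(\Delta^\varphi,X)$ are weakly equivalent for every $X$, before any
model structure is available. The first functor handles the cofibrations
and the second handles the fibrations.

This direct comparison, and its use to construct the model structure, are
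the contribution of this note. Cisinski's theorem, the functors $\sd_P$
and $\Ex_P$, and stratified topology play no role. We quote only the four
textbook facts of Section \ref{SecFacts}.

\subsection*{Reader's guide}

Section \ref{SecCategory} contains the definitions. In Section
\ref{SecLinks} we compare the two kinds of links, and deduce that anodyne
extensions are weak equivalences. In Section \ref{SecFib} we characterize
the trivial fibrations. Section \ref{SecModel} assembles the model
structure.

\section{The category of filtered simplicial sets}\label{SecCategory}

We fix a poset $P$. In this section we recall the objects of
\cite{Thesis}, exhibit the homotopy equivalences that we need, and list
the classical results used later.

\subsection{Filtered simplicial sets}

\begin{defin}
Let $\sS_P$ be the category of simplicial sets over the nerve $N(P)$. Its
morphisms are called filtered maps. The image in $P$ of a vertex is its
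\emph{colour}. A \emph{chain} is a non-decreasing map
$\varphi\colon[n]\to P$. It makes $\Delta^n$, $\partial\Delta^n$ and
$\Lambda^n_k$ into objects $\Delta^\varphi$, $\partial\Delta^\varphi$ and
$\Lambda^\varphi_k$ of $\sS_P$. The horn inclusion
$\Lambda^\varphi_k\to\Delta^\varphi$ is \emph{admissible} if
$\varphi(l)=\varphi(k)$ for some $l\in\{k-1,k+1\}\cap[n]$.
\end{defin}

The set $\Hom(\Delta^\varphi,X)$ consists of the simplices of $X$ lying
over $\varphi$. Hence $\Hom(\Delta^\varphi,-)$ preserves all colimits and
monomorphisms. By the skeletal filtration, each monomorphism of $\sS_P$ is
a transfinite composite of pushouts of boundary inclusions
$\partial\Delta^\varphi\to\Delta^\varphi$.

\begin{defin}\label{DefFib}
A \emph{fibration} is a filtered map with the right lifting property
against the admissible horn inclusions. A class of maps is
\emph{saturated} if it is stable under pushouts, transfinite compositions
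and retracts. The \emph{anodyne extensions} form the smallest saturated
class containing the admissible horn inclusions.
\end{defin}

A class defined by a left lifting property is saturated. In particular,
anodyne extensions lift against fibrations.

\subsection{Simplicial structure}

For $K\in\sS$ and $A\in\sS_P$, let $K\otimes A$ be the product $K\times A$,
filtered through $A$. This is the tensor of the usual simplicial structure
on a slice of $\sS$. The cotensor $X^K$ and the mapping space are
determined by
\[
\Hom(K\otimes A,X)\cong\Hom(A,X^K)\cong\Hom_{\sS}(K,\Map(A,X)).
\]
Given $j\colon K\to L$ in $\sS$, and $i\colon A\to B$ and
$f\colon X\to Y$ in $\sS_P$, we write
\begin{align*}
j\pp i&\colon (L\otimes A)\amalg_{K\otimes A}(K\otimes B)\to L\otimes B,\\
\langle i,f\rangle&\colon \Map(B,X)\to\Map(A,X)\times_{\Map(A,Y)}\Map(B,Y).
\end{align*}
We also use $\pp$ for the pushout product in $\sS$. This operation is
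associative, and it takes two monomorphisms to a monomorphism. Write
$u\perp v$ when $u$ has the left lifting property against $v$. By
adjunction,
\begin{equation}\label{Adj}
j\perp\langle i,f\rangle
\iff (j\pp i)\perp f
\iff i\perp\bigl(X^L\to X^K\times_{Y^K}Y^L\bigr).
\end{equation}
The last condition shows that, for fixed $j$ and $f$, the maps $i$
satisfying \eqref{Adj} form a saturated class.

\subsection{Filtered homotopies}

\begin{defin}
Two filtered maps $A\to X$ are \emph{homotopic} if they are joined by a
finite zigzag of elementary homotopies $\Delta^1\otimes A\to X$. A
\emph{homotopy equivalence} is a filtered map that is invertible up to
this relation.
\end{defin}

The functors $\Map(-,X)$ and $K\mapsto X^K$ are simplicial, so they
preserve homotopies and homotopy equivalences. In particular, as
$\Delta^n\to\Delta^0$ is a homotopy equivalence, so is
$X\to X^{\Delta^n}$.

\begin{lemma}\label{LemHomotopy}
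The following maps are homotopy equivalences:
\begin{enumerate}
\item any filtered map $\Delta^\varphi\to\Delta^\psi$, when $\varphi$ and
$\psi$ have the same image in $P$;
\item any admissible horn inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u,v$ are filtered maps between two filtered simplices and $u\le v$ on
vertices, then $(0,a)\mapsto u(a)$, $(1,a)\mapsto v(a)$ defines an
elementary homotopy between them.

(1) Any two parallel filtered maps $u,v$ between filtered simplices are
homotopic, because $\max(u,v)$ is again non-decreasing and filtered. It
therefore suffices to find a filtered map $\Delta^\psi\to\Delta^\varphi$.
Send each vertex to the first vertex of $\Delta^\varphi$ with the same
colour.

(2) Let $l=k\pm1$ satisfy $\varphi(l)=\varphi(k)$. Let
$r\colon\Delta^\varphi\to\Delta^\varphi$ send $l$ to $k$ and fix the other
vertices. It is a filtered map with image in
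$d_l\Delta^\varphi\subset\Lambda^\varphi_k$. We have $r\le\mathrm{id}$ or
$r\geq\mathrm{id}$, so there is an elementary homotopy between $r$ and the
identity. For $a\neq k$, no vertex other than $a$ is sent to $a$ by $r$,
so this homotopy preserves the face $d_a\Delta^\varphi$. It thus restricts
to $\Lambda^\varphi_k$, and $r\colon\Delta^\varphi\to\Lambda^\varphi_k$ is
a homotopy inverse of the inclusion.
\end{proof}

The contraction in (2) is the one of \cite[\S3.2]{Thesis}.

\subsection{Classical results}\label{SecFacts}

\begin{itemize}
\item[(F1)] The category $\sS$ is a proper simplicial model category,
whose cofibrations are the monomorphisms and whose fibrations are the Kan
fibrations. Homotopy equivalences are weak equivalences. A map of Kan
complexes is a weak equivalence if and only if it is bijective on $\pi_0$,
and on $\pi_n$ for all $n\ge1$ and all base vertices
\cite[Chapters I and II]{GJ}.
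\item[(F2)] A simplicial map is a Kan fibration if and only if it has the
right lifting property against all maps $e\pp j$, where $e$ is one of the
two inclusions $\Delta^0\to\Delta^1$ and $j$ is a monomorphism
\cite[IV.2.1]{GZ}.
\item[(F3)] If a map of bisimplicial sets is a weak equivalence for each
fixed value of the first index, or for each fixed value of the second,
then its diagonal is a weak equivalence \cite[\S IV.1]{GJ}.
\item[(F4)] Let $S$ be a set of maps in a presheaf category, such as
$\sS_P$. Every map factors as a transfinite composite of pushouts of maps
of $S$, followed by a map with the right lifting property against $S$.
This is the small object argument \cite[Theorem 2.1.14]{Hovey}.
\end{itemize}

\section{Links and weak equivalences}\label{SecLinks}

This section defines the weak equivalences and shows that they can be
tested with functors that preserve colimits.

\subsection{The link functors}

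\begin{defin}\label{DefWE}
A filtered map $f$ is a \emph{weak equivalence} if
$\Map(\Delta^\varphi,f)$ is a weak equivalence of simplicial sets for
every chain $\varphi$.
\end{defin}

\begin{remark}\label{RemStrict}
It is enough to test strictly increasing chains. Indeed, let $\bar\varphi$
be obtained from $\varphi$ by deleting repetitions. By Lemma
\ref{LemHomotopy}(1), the map $\Delta^\varphi\to\Delta^{\bar\varphi}$
induces a homotopy equivalence
$\Map(\Delta^{\bar\varphi},X)\to\Map(\Delta^\varphi,X)$, natural in $X$.
\end{remark}

\begin{defin}
Let $\varphi\colon[d]\to P$ be a chain. For $m\ge0$, order $[d]\times[m]$
lexicographically, with the first coordinate dominant, and give $(a,s)$
the colour $\varphi(a)$. This defines a chain $\varphi[m]$. A map
$\theta\colon[m]\to[m']$ of the simplex category induces a filtered map
$\mathrm{id}\times\theta\colon\Delta^{\varphi[m]}\to\Delta^{\varphi[m']}$,
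and these maps commute with the projections
$\Delta^{\varphi[m]}\to\Delta^{\varphi[0]}=\Delta^\varphi$. The
\emph{$\varphi$-link} of $X\in\sS_P$ is the simplicial set
\[
\Lk_\varphi(X)\colon[m]\longmapsto\Hom(\Delta^{\varphi[m]},X).
\]
\end{defin}

The functor $\Lk_\varphi$ preserves colimits and monomorphisms, since it
does so in each degree. The same formula without colours defines a
simplicial set $E_d(K)$ for every $K\in\sS$. Its $m$-simplices are the
maps from the nerve of the totally ordered set $[d]\times[m]$ to $K$. The
functor $E_d$ preserves monomorphisms, $E_d(\Delta^0)=\Delta^0$, and there
is a natural isomorphism
\begin{equation}\label{Product}
\Lk_\varphi(K\otimes X)\cong E_d(K)\times\Lk_\varphi(X).
\end{equation}

\begin{remark}
The functor $E_d$ is the $(d+1)$-fold edgewise subdivision of
\cite[\S1]{BHM}. When $\varphi$ is strictly increasing,
$\Lk_\varphi(\Delta^\psi)$ is the product, over $a\in[d]$, of the faces of
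$\Delta^\psi$ spanned by the vertices of colour $\varphi(a)$. So in this
case $\Lk_\varphi$ is the functor of \cite[Construction 2.2.4]{Waas}.
\end{remark}

\begin{lemma}\label{LemLinkHomotopy}
The functor $\Lk_\varphi$ takes homotopic maps to homotopic maps. Hence it
preserves homotopy equivalences.
\end{lemma}

\begin{proof}
By \eqref{Product}, an elementary homotopy from $u$ to $v$ induces a map
$E_d(\Delta^1)\times\Lk_\varphi(A)\to\Lk_\varphi(X)$. The vertices of
$E_d(\Delta^1)$ are the non-decreasing words of length $d+1$ in the
letters $0$ and $1$. This map restricts to $\Lk_\varphi(u)$ at $0^{d+1}$
and to $\Lk_\varphi(v)$ at $1^{d+1}$, so it suffices to join these two
vertices by a path. For $0\le a\le d$, the word $(00)^a(01)(11)^{d-a}$ is
an edge from $0^{a+1}1^{d-a}$ to $0^a1^{d+1-a}$. These edges form the
required path.
\end{proof}

\subsection{Comparison with the mapping spaces}

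\begin{prop}\label{PropComparison}
For every chain $\varphi$ and every $X\in\sS_P$, there are weak
equivalences
\[
\Map(\Delta^\varphi,X)\longrightarrow\diag\,B(X)\longleftarrow\Lk_\varphi(X),
\]
natural in $X$, where
$B(X)_{m,n}=\Hom(\Delta^n\otimes\Delta^{\varphi[m]},X)$. Consequently, $f$
is a weak equivalence if and only if all the maps $\Lk_\varphi(f)$ are.
\end{prop}

\begin{proof}
The projections $\Delta^{\varphi[m]}\to\Delta^\varphi$ and
$\Delta^n\to\Delta^0$ induce maps of bisimplicial sets
\[
\Hom(\Delta^n\otimes\Delta^\varphi,X)
\xrightarrow{\ \alpha\ }B(X)_{m,n}
\xleftarrow{\ \beta\ }\Hom(\Delta^{\varphi[m]},X).
\]
The diagonals of the two outer terms are $\Map(\Delta^\varphi,X)$ and
$\Lk_\varphi(X)$.

For fixed $m$, the map $\alpha$ is
$\Map(\Delta^\varphi,X)\to\Map(\Delta^{\varphi[m]},X)$. It is a homotopy
equivalence by Lemma \ref{LemHomotopy}(1).

For fixed $n$, the map $\beta$ is the image under $\Lk_\varphi$ of the
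homotopy equivalence $X\to X^{\Delta^n}$. It is a homotopy equivalence by
Lemma \ref{LemLinkHomotopy}.

By (F3), the diagonals of $\alpha$ and $\beta$ are weak equivalences.
\end{proof}

This use of the two directions of a bisimplicial set is modelled on a
classical proof that $K\to\Ex K$ is a weak equivalence
\cite[\S3.1]{Cisinski2}, which \cite[Appendix B]{Thesis} adapts to
$\Ex_P$.

\begin{corollary}\label{CorAnodyne}
Every anodyne extension is a monomorphism and a weak equivalence.
\end{corollary}

\begin{proof}
Consider the monomorphisms that every $\Lk_\varphi$ sends to a trivial
cofibration of $\sS$. They form a saturated class, because $\Lk_\varphi$
preserves colimits. This class contains the admissible horn inclusions, by
Lemmas \ref{LemHomotopy}(2) and \ref{LemLinkHomotopy}. Its elements are
weak equivalences by Proposition \ref{PropComparison}.
\end{proof}

\section{Characterization of the trivial fibrations}\label{SecFib}

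We now turn to lifting properties. We first show that a fibration induces
Kan fibrations on mapping spaces, and then determine which fibrations are
weak equivalences.

\subsection{Fibrations and mapping spaces}

\begin{prop}\label{PropKan}
If $f$ is a fibration and $i$ is a monomorphism of $\sS_P$, then
$\langle i,f\rangle$ is a Kan fibration.
\end{prop}

\begin{proof}
Fix an inclusion $e\colon\Delta^0\to\Delta^1$. The maps $u$ such that
$(e\pp u)\perp f$ form a saturated class. It contains the boundary
inclusions by Lemma \ref{LemPrism} below, so it contains all
monomorphisms. In particular, for each monomorphism $j$ of $\sS$, the map
$(e\pp j)\pp i\cong e\pp(j\pp i)$ lifts against $f$. By \eqref{Adj}, this
says that $(e\pp j)\perp\langle i,f\rangle$. We conclude by (F2).
\end{proof}

The lemma is the usual decomposition of a prism \cite[IV.2.1]{GZ}. That it
involves only admissible horns is observed in \cite[\S3.2]{Thesis}.

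\begin{lemma}\label{LemPrism}
For every chain $\varphi\colon[n]\to P$ and $\epsilon\in\{0,1\}$, the
inclusion
\[
(\Delta^1\otimes\partial\Delta^\varphi)\cup(\{\epsilon\}\otimes\Delta^\varphi)
\longrightarrow\Delta^1\otimes\Delta^\varphi
\]
is an anodyne extension.
\end{lemma}

\begin{proof}
Consider the simplices
\begin{align*}
C_a&=[(0,0),\dots,(0,a),(1,a),\dots,(1,n)]&&(0\le a\le n),\\
T_a&=[(0,0),\dots,(0,a-1),(1,a),\dots,(1,n)]&&(0\le a\le n+1).
\end{align*}
The $C_a$ cover the prism. We have $d_aC_a=T_a$ and
$d_{a+1}C_a=T_{a+1}$, and the other faces of $C_a$ lie in
$\Delta^1\otimes\partial\Delta^\varphi$. No $T_a$ lies in
$\Delta^1\otimes\partial\Delta^\varphi$, and $T_a$ lies in $C_b$ only for
$b\in\{a-1,a\}$.

If $\epsilon=1$, then $\{\epsilon\}\otimes\Delta^\varphi=T_0$. Add
$C_0,\dots,C_n$ in this order; each $C_a$ is attached along its horn of
index $a+1$. If $\epsilon=0$, then
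$\{\epsilon\}\otimes\Delta^\varphi=T_{n+1}$. Add $C_n,\dots,C_0$ in this
order; each $C_a$ is attached along its horn of index $a$. These horns are
admissible, since the vertices of index $a$ and $a+1$ of $C_a$ both have
colour $\varphi(a)$.
\end{proof}

\subsection{Trivial fibrations}

\begin{prop}\label{PropTrivial}
A filtered map $f\colon X\to Y$ has the right lifting property against all
monomorphisms if and only if it is a fibration and a weak equivalence.
\end{prop}

\begin{proof}
Suppose that $f$ lifts against all monomorphisms. Then it is a fibration.
By \eqref{Adj} with $i\colon\emptyset\to\Delta^\varphi$, each
$\Map(\Delta^\varphi,f)$ is a trivial Kan fibration, so $f$ is a weak
equivalence.

Conversely, let $f$ be a fibration and a weak equivalence. Let
$\mathcal C$ be the class of maps $i$ such that $\langle i,f\rangle$ is a
trivial Kan fibration. It is saturated by \eqref{Adj}. We prove by
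induction on $n$ that it contains the boundary inclusion
$i\colon\partial\Delta^\varphi\to\Delta^\varphi$ of every chain
$\varphi\colon[n]\to P$.

The object $\partial\Delta^\varphi$ is built from $\emptyset$ by attaching
simplices of dimension less than $n$ (none if $n=0$). So
$\emptyset\to\partial\Delta^\varphi$ belongs to $\mathcal C$, which means
that $\Map(\partial\Delta^\varphi,f)$ is a trivial Kan fibration. Now
factor $\Map(\Delta^\varphi,f)$ as
\[
\Map(\Delta^\varphi,X)\xrightarrow{\langle i,f\rangle}
\Map(\partial\Delta^\varphi,X)\times_{\Map(\partial\Delta^\varphi,Y)}\Map(\Delta^\varphi,Y)
\longrightarrow\Map(\Delta^\varphi,Y).
\]
The second map is a pullback of $\Map(\partial\Delta^\varphi,f)$, hence a
weak equivalence. The composite is a weak equivalence by hypothesis. So
$\langle i,f\rangle$ is a weak equivalence. It is a Kan fibration by
Proposition \ref{PropKan}, and the induction is complete.

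It follows that $\mathcal C$ contains every monomorphism $i$. A trivial
Kan fibration is surjective on vertices, and for $\langle i,f\rangle$ this
says precisely that $i\perp f$.
\end{proof}

The two-out-of-three step appears in \cite[\S4.2]{Thesis}, where it is
combined with a homotopy limit argument for fibrant objects. Running it
inside the induction removes both the homotopy limits and the fibrancy
assumption.

\section{Construction of the model structure}\label{SecModel}

We call the monomorphisms \emph{cofibrations}, and take the fibrations and
weak equivalences of Definitions \ref{DefFib} and \ref{DefWE}. It remains
to check the axioms and to introduce the filtered homotopy groups.

\subsection{Existence of the model structure}

\begin{prop}\label{PropModel}
These three classes make $\sS_P$ a proper simplicial model category. It is
cofibrantly generated by the boundary inclusions and the admissible horn
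inclusions.
\end{prop}

\begin{proof}
The category $\sS_P$ is complete and cocomplete. The three classes are
stable under retracts, and the weak equivalences satisfy two-out-of-three.

\emph{Factorizations.} Apply (F4) to the boundary inclusions. This factors
any map as a cofibration followed by a map that lifts against all
monomorphisms, which is a trivial fibration by Proposition
\ref{PropTrivial}. Apply (F4) to the admissible horn inclusions. This
factors any map as an anodyne extension followed by a fibration, and the
first factor is a trivial cofibration by Corollary \ref{CorAnodyne}.

\emph{Liftings.} Cofibrations lift against trivial fibrations by
Proposition \ref{PropTrivial}. Let $u$ be a trivial cofibration, and write
$u=f\circ v$ with $v$ anodyne and $f$ a fibration. By two-out-of-three,
$f$ is a trivial fibration, so $u\perp f$. Hence $u$ is a retract of $v$.
It is therefore anodyne, and lifts against all fibrations.

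We thus have a model structure. Its cofibrations and trivial cofibrations
are the saturated classes generated by the two given sets, whose elements
have finite domains.

\emph{Simplicial structure.} Let $j$ and $i$ be monomorphisms of $\sS$ and
$\sS_P$ respectively. Then $j\pp i$ is a monomorphism, and we must show
that it is a weak equivalence if $j$ or $i$ is. If $j$ is, then $j\pp i$
lifts against all fibrations by Proposition \ref{PropKan} and \eqref{Adj},
so it is a trivial cofibration. If $i$ is, then by \eqref{Product}
\[
\Lk_\varphi(j\pp i)\cong E_d(j)\pp\Lk_\varphi(i).
\]
This is the pushout product in $\sS$ of a monomorphism and a trivial
cofibration, hence a weak equivalence. Proposition \ref{PropComparison}
shows that $j\pp i$ is a weak equivalence.

\emph{Properness.} The functors $\Lk_\varphi$ preserve pushouts and
monomorphisms. The functors $\Map(\Delta^\varphi,-)$ preserve pullbacks
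and, by Proposition \ref{PropKan}, fibrations. Each of these two families
preserves and jointly detects the weak equivalences. So left and right
properness follow from those of $\sS$.
\end{proof}

\subsection{Filtered homotopy groups}\label{SecGroups}

If $X$ is fibrant, each $\Map(\Delta^\varphi,X)$ is a Kan complex by
Proposition \ref{PropKan}. The following definition is that of
\cite[\S4.3]{Thesis}.

\begin{defin}
Let $X$ be fibrant. A \emph{pointing} of $X$ is a filtered map
$x\colon V\to X$, where $V$ is a simplicial subset of $N(P)$. The
\emph{filtered homotopy groups} of $X$ are the presheaves on filtered
simplices given by $s\pi_0(X)(\Delta^\varphi)=\pi_0\Map(\Delta^\varphi,X)$
and, for $n\ge1$,
\[
s\pi_n(X,x)(\Delta^\varphi)=
\begin{cases}
\pi_n\bigl(\Map(\Delta^\varphi,X),\,x|_{\Delta^\varphi}\bigr)
&\text{if $\Delta^\varphi\to N(P)$ factors through $V$,}\\
\emptyset&\text{otherwise.}
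\end{cases}
\]
A map $f\colon X\to Y$ of fibrant objects \emph{induces isomorphisms on
all filtered homotopy groups} if $s\pi_0(X)\to s\pi_0(Y)$ and
$s\pi_n(X,x)\to s\pi_n(Y,f\circ x)$ are isomorphisms for all $n\ge1$ and
all pointings $x$.
\end{defin}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Second}]
Proposition \ref{PropModel} provides the model structure, with the
required cofibrations and fibrations. Theorem \ref{Second} is Remark
\ref{RemStrict}.

Let $f\colon X\to Y$ be a map of fibrant objects. If it is a weak
equivalence, it induces isomorphisms on all filtered homotopy groups by
(F1). Conversely, suppose that it induces such isomorphisms, and let
$\varphi$ be strictly increasing. Then $\Delta^\varphi$ is a simplicial
subset of $N(P)$, so every vertex of $\Map(\Delta^\varphi,X)$ is a
pointing of $X$. Therefore $\Map(\Delta^\varphi,f)$ is bijective on
$\pi_0$, and on all $\pi_n$ at all base vertices. By (F1) and Remark
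\ref{RemStrict}, $f$ is a weak equivalence.
\end{proof}

\begin{remark}
A model structure is determined by its cofibrations and fibrations, so
this is the structure of \cite{Thesis}. One can also recover directly the
definition of weak equivalences used there. The structure is simplicial
and all objects are cofibrant. So for $Z$ fibrant, the set $[X,Z]$ of
homotopy classes is the set of morphisms from $X$ to $Z$ in the homotopy
category. By the Yoneda lemma, $X\to Y$ is a weak equivalence if and only
if $[Y,Z]\to[X,Z]$ is bijective for every fibrant $Z$.

Likewise, for any fibrant replacement functor $R$, a map $f$ is a weak
equivalence if and only if $R(f)$ is a homotopy equivalence. That
$\Ex_P^\infty$ is one such functor is a further result of
\cite{Thesis,DW}. It is not part of Theorem \ref{Main}, and we neither use
it nor reprove it.
\end{remark}

\bigskip
\noindent\textbf{Keywords:} stratified spaces, filtered simplicial sets,
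model categories, homotopy links, edgewise subdivision.

\medskip
\noindent\textbf{Abstract.}
We give a short proof of Douteau's theorem that simplicial sets over a
poset form a proper, simplicial, cofibrantly generated model category, in
which fibrations are defined by admissible horns and weak equivalences
between fibrant objects are detected by filtered homotopy groups. The
proof rests on a direct comparison, through one bisimplicial set, between
homotopy links and a link functor that preserves colimits. It also yields
the theorem of Douteau and Waas that homotopy links detect weak
equivalences between arbitrary objects.

\end{document}
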